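\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{thm}[fed]{\textbf{Theorem}}
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{prop}[fed]{\textbf{Proposition}}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\PH}{\widehat{\mathcal{P}}}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Global continuation in the restricted three-body problem]{Global continuation of periodic orbits in the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the circular restricted three-body problem near one of the primaries, for all mass ratios and all energies below the first critical value. We prove a uniform bound for the period along families of periodic orbits, planar or spatial, which may fold and degenerate arbitrarily often. Hence no such family ends in a blue sky catastrophe.

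We also show that a collision-free polar orbit exists for every mass ratio and every such energy. These orbits form a continuum joining the vertical collision orbit of the rotating Kepler problem to the one of Hill's lunar problem.
\end{abstract}

\maketitle

\section{Introduction}
Since Poincar\'e, periodic orbits of the restricted three-body problem have been found by continuation from a limit problem. This raises two global questions. How can a family end? Which families survive for all values of the parameters?

The classical answer to the first question is the termination principle of Str\"omgren, proved by Wintner \cite{wintner}: a family either closes up, or one of its size, its energy and its period is unbounded. The last alternative, the blue sky catastrophe, is caused for example by orbits asymptotic to the triangular Lagrange points \cite{henrard}. Belbruno, Frauenfelder and van Koert \cite{bfk-omega} showed that the contact condition excludes it for non-degenerate families, and deduced that the $\Omega$-limit set of such a family is nonempty, compact and connected. Their bound comes from integrating the derivative of the action, so it grows exponentially with the distance travelled by the parameter. It gives no control over a family which keeps turning back.

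Let $1-\mu$ be the mass of the primary near which the motion takes place, $c$ the energy and $c_1(\mu)$ the first critical value. Put
$$\PP=\{(\mu,c): 0\le\mu<1,\ c<c_1(\mu)\}.$$
Collisions are regularized. A \emph{family} is a continuous path $s\mapsto(\lambda_s,\gamma_s)$, $s\in[0,1)$, where $\lambda_s\in\PP$ and $\gamma_s$ is a periodic orbit of period $T_s$ in the bounded component for $\lambda_s$. The family is \emph{spatial} if $\gamma_s$ is non-planar for all but countably many $s$. It is \emph{planar} if every $\gamma_s$ is planar and $T_s$ is the minimal period for all but countably many $s$. The exceptions allow a family to pass through the orbits from which it bifurcates.
\\ \\
\textbf{Theorem\,A:} \emph{For every compact set $K\subset\PP$ there is a constant $C$ such that every planar or spatial family with parameters in $K$ satisfies
$$C^{-1}T_0\le T_s\le C\,T_0,\qquad s\in[0,1).$$
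In particular, its $\Omega$-limit set is nonempty, compact and connected.}
\\ \\
Every real-analytic family is planar or spatial after division by its generic covering number. Thus the alternative of unbounded period can be removed from the termination principle as long as the energy stays in a compact subset of $(-\infty,c_1(\mu))$. The constant is not uniform up to the critical value: for $\mu=0$ the period of the direct circular orbit tends to infinity as $c\to c_1(0)$.

For the second question we look at the polar orbits, the application behind \cite{bfk-omega}. The rotating Kepler problem and Hill's lunar problem both have a collision orbit on the vertical axis. Belbruno \cite{belbruno} continued the first one to small $\mu$. The second one was continued to $\mu$ close to $1$ in \cite{bfk-polar}, where the global behavior of the family was explored numerically. At very low energies such orbits can also be found by averaging, see for instance \cite{kummer}. Write $\PH$ for the union of $\PP$ with the subcritical levels of Hill's problem. Polar orbits are defined in Section~\ref{polar}. They are symmetric periodic orbits whose osculating ellipse has, at all times, eccentricity above $0.95$ and major axis within $8^\circ$ of the vertical.
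\\ \\
\textbf{Theorem\,B:} \emph{For every continuous path $\lambda\colon[0,1]\to\PH$ there is a compact connected set of pairs $(s,\gamma)$, with $\gamma$ a polar orbit for $\lambda(s)$, which projects onto $[0,1]$. In the rotating Kepler problem and in Hill's problem the vertical collision orbit is the only polar orbit. For $0<\mu<1$ polar orbits have no collisions.}
\\ \\
So there is a genuine polar periodic orbit around each primary for all mass ratios and all subcritical energies, and the two vertical collision orbits belong to one continuum.

The proof of Theorem\,A replaces the action by a linking number, which does not drift along a family. That linking with the boundary of a global surface of section controls the period is a familiar idea, see \cite{fried,ghys}. Spatial orbits link with the planar problem. Our angle function for this is a variant of the open book of Moreno and van Koert \cite{moreno-vankoert}. Planar orbits link with a retrograde orbit, and here we use the recent theorem that the planar problem is dynamically convex \cite{convex1}, see also \cite{convex2}. Since retrograde orbits might themselves appear and disappear, we continue them along the parameter path of the given family. Theorem\,B does not depend on these results. It rests on an a priori estimate for the Runge--Lenz vector, which is proved by hand.

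Two limitations should be stated. We do not prove that the polar orbit is unique or non-degenerate for $0<\mu<1$, so the continuum in Theorem\,B could have folds. Moreover, we make no claim above the first critical value.

\section{The restricted three-body problem}
Put the primary of mass $1-\mu$ at the origin and the other one at $e_1$. Write $q=(x,y,z)$, $r=|q|$ and $L=q\times p$. Up to a constant and a shift of the momentum, the Hamiltonian in the rotating frame is
\begin{equation}\label{ham0}
\frac{|p|^2}{2}-\frac{1-\mu}{r}-L_3-\mu\Big(\frac{1}{|q-e_1|}-1-x\Big).
\end{equation}
The first critical value is
\begin{equation}\label{crit}
c_1(\mu)=-\inf_{0<x<1}\Big(\frac{1-\mu}{x}+\frac{x^2}{2}+\frac{\mu x^2}{1-x}\Big).
\end{equation}
Let $d$ be the point where the infimum is attained, with $d=1$ if $\mu=0$. For $c<c_1(\mu)$ the component of the Hill region around the origin lies in $\{r<d\}$, see \cite{afkp,frauenfelder-vankoert}.

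To include Hill's problem we rescale. Set
$$\ell=\frac{1-\mu}{|c|},\qquad \omega=\frac{\ell}{\sqrt{|c|}},\qquad \kappa=\mu\omega^2=\omega^2-\ell^3 .$$
If lengths are measured in units of $\ell$ and momenta in units of $\sqrt{|c|}$, then the level $c$ of \eqref{ham0} becomes the level $-1$ of
$$H=\frac{|p|^2}{2}-\frac1r-\omega L_3-\kappa R,\qquad R=\frac{D^{-1}-1-\ell x}{\ell^2},\qquad D=|\ell q-e_1|.$$
The tidal force is
$$F=\kappa\nabla R=\kappa\Big(-\frac{q}{D^3}+g\,e_1\Big),\qquad g=\frac{D^{-3}-1}{\ell}.$$
These expressions extend analytically to $\ell=0$, where $R=(3x^2-r^2)/2$ and $g=3x$. This is Hill's problem, whereas $\kappa=0$ is the rotating Kepler problem. In view of \eqref{crit} we define $\PH$ as the set of $(\omega,\ell)$ with $\omega>0$ and $0\le\ell^3\le\omega^2$ for which there is an $x>0$ with $\ell x<1$ and
\begin{equation}\label{sub}
\frac1x+\frac{\omega^2x^2}{2}+\frac{\kappa x^2}{1-\ell x}<1 .
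\end{equation}
Then $\PP=\PH\cap\{\ell>0\}$. Both sets are path connected, since one can first lower $\omega$ at fixed $\mu$ and then change $\mu$.

\begin{lemma}\label{param}
On $\PH$ we have
$$\omega\le0.55,\quad \ell\le\tfrac23,\quad \kappa\le0.1,\quad \kappa\ell\le0.025,\quad \kappa/\omega\le0.315,\quad \kappa\ell/\omega\le0.076 .$$
\end{lemma}
\begin{proof}
In \eqref{sub} we have $x>1$, so that $\omega^2/2+\kappa(1+\ell)\le(x-1)/x^3\le4/27$. This reads
$$\kappa(3+2\ell)+\ell^3\le 8/27 .$$
The first three bounds follow, and so does $\kappa/\omega\le\sqrt\kappa\le\sqrt8/9$. If $\kappa\ell>1/40$, then $3/40<\ell(8/27-1/20-\ell^3)$, but the right-hand side is at most $0.073$. Finally, the inequality of arithmetic and geometric means gives $\omega^2=\kappa+\ell^3\ge4(\kappa\ell/3)^{3/4}$. Hence $\kappa\ell/\omega\le\frac12\,3^{3/8}(\kappa\ell)^{5/8}<0.076$.
\end{proof}

We use the Kepler energy, the Runge--Lenz vector and the radial momentum in the form
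$$h=\frac{|p|^2}2-\frac1r=-1+\omega L_3+\kappa R,\qquad A=p\times L-\frac qr,\qquad \sigma=q\cdot p=r\dot r .$$
They satisfy $A\cdot L=0$, $q\cdot A=|L|^2-r$ and
\begin{gather}
\sigma^2=2r+2hr^2-|L|^2,\qquad |A|^2=1+2h|L|^2=(1+2hr)^2-2h\sigma^2,\label{kepler}\\
|A|^2q=(q\cdot A)A-\sigma A\times L,\qquad |A|^2rp=-\sigma A-(1+2hr)A\times L.\label{position}
\end{gather}
The formulas \eqref{position} follow from $|A|^2v=(v\cdot A)A+A\times(v\times A)$. Along solutions,
\begin{equation}\label{radial}
\dot\sigma=2h+\frac1r+q\cdot F,\qquad \ddot r=-\frac1{r^2}+\frac{|L|^2}{r^3}+\frac{q\cdot F}{r}.
\end{equation}

For $\lambda\in\PH$, Moser's regularization \cite{moser} compactifies the bounded component to a closed five-manifold $\Sigma_\lambda$, on which $rX_H$ extends to a nowhere vanishing vector field $X_\lambda$. Near collisions one uses the coordinates $U=p/|p|^2$ and $V=|p|^2q-2\sigma p$. Collisions are given by $U=0$, $|V|=2$, and
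\begin{equation}\label{moser}
\begin{gathered}
r=|U|^2|V|,\qquad q=|U|^2V-2(U\cdot V)U,\qquad rp=|V|U,\\
\sigma=-U\cdot V,\qquad L=V\times U,\qquad A=\tfrac12V+hq .
\end{gathered}
\end{equation}
So these functions and $h$ are smooth on $\Sigma_\lambda$. The planar problem is an invariant submanifold $\Pi_\lambda\cong\mathbb{R}P^3$.

A prime denotes the derivative along $X_\lambda$. We write $\tau$ for the duration of a trajectory of $X_\lambda$, and $T$ for its duration in physical time, which is the integral of $r$. At a collision $r''=1$. By compactness the integral of $r$ over a unit interval of regularized time is therefore bounded away from zero. Hence, uniformly on compact sets of parameters,
\begin{equation}\label{times}
T\le C\tau,\qquad \tau\le C(T+1).
\end{equation}
For periodic orbits iteration gives $\tau\le CT$, and $\tau$ is bounded away from zero.

\section{Chords and their continuation}
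The flow is reversed by the involution
$$\rho(x,y,z,p_1,p_2,p_3)=(x,-y,z,-p_1,p_2,-p_3).$$
Let $\Lambda_\lambda$ be its fixed set in $\Sigma_\lambda$ or in $\Pi_\lambda$. The functions $\sigma$, $A_2$ and $L_2$ are odd under $\rho$, so they vanish on $\Lambda_\lambda$. A \emph{chord} is a trajectory of $X_\lambda$ of positive duration with both ends on $\Lambda_\lambda$. Together with its mirror image it forms a symmetric periodic orbit.

Chords correspond to points of $\Phi^{-1}(\Lambda_\lambda)$, where $\Phi$ is the flow map on $\Lambda_\lambda\times(0,\infty)$. The dimension of this domain is the codimension of $\Lambda_\lambda$. A chord is \emph{non-degenerate} if $\Phi$ is transverse to $\Lambda_\lambda$ at the corresponding point.

\begin{fed}
A set $\mathcal S$ of pairs $(\lambda,w)$, where $w$ is a chord for $\lambda$, is \emph{admissible} if it is open in the space of all such pairs and its part over any compact set of parameters is compact.
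\end{fed}

The fiber $\mathcal S_\lambda$ of an admissible set is compact and isolated in $\Phi^{-1}(\Lambda_\lambda)$. It therefore has a local intersection number modulo $2$, which we call its \emph{degree}. We use the continuation theorem of Leray and Schauder \cite{leray-schauder} in the following finite-dimensional form.

\begin{lemma}\label{ls}
Over a path connected set of parameters the degree of an admissible set $\mathcal S$ is constant. If it is odd, then for every continuous path $\lambda$ on a compact interval the set $\{(s,w):w\in\mathcal S_{\lambda(s)}\}$ has a connected component which projects onto that interval.
\end{lemma}
\begin{proof}
The first claim is the homotopy invariance of the degree. Suppose that no component meets both end fibers. Then this compact set has an open and closed subset containing the first fiber and missing the last one. Homotopy invariance, applied to that subset, shows that the degree is even.
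\end{proof}

\section{Retrograde chords}
In this section we treat the planar problem over $\PP$ in the unscaled coordinates of \eqref{ham0}. With $r_2=|q-e_1|$ and $W=(1-\mu)r^{-3}+\mu r_2^{-3}-1$ the equations of motion are
$$\ddot x=2\dot y+N,\qquad \ddot y=-2\dot x-Wy,\qquad N=-Wx+\mu(r_2^{-3}-1).$$
Moreover,
\begin{equation}\label{torque}
L_3=x\dot y-y\dot x+r^2,\qquad \dot L_3=\mu(1-r_2^{-3})\,y .
\end{equation}

\begin{lemma}\label{signs}
Let $0<r<d$. Then $W>0$. If $x\ge0$, then $N\le0$. If $x\le0$, then $W\ge3\mu$ and $N\ge-\frac32\mu y^2$.
\end{lemma}
\begin{proof}
The case $\mu=0$ is clear. Otherwise put $\beta(t)=(2-t)/(1-t)^2$. This function is increasing on $[0,1)$ and $\beta(t)\ge2+3t$. The equation for $d$ is $(1-\mu)d^{-3}=1+\mu\beta(d)$. Thus $W>\mu\beta(d)+\mu r_2^{-3}$. For $x\ge0$ we obtain
$$N=-\big((1-\mu)r^{-3}-1\big)x+\mu\big((1-x)r_2^{-3}-1\big)\le\mu x\big(\beta(x)-\beta(d)\big)\le0 .$$
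For $x\le0$ we have $r_2^{-3}\ge1-3d$, which gives $W\ge3\mu$. Since $r_2\le1+|x|+y^2/2$, we also have $r_2^{-3}-1\ge-3|x|-\frac32y^2$. The bound for $N$ follows.
\end{proof}

\begin{fed}
A planar chord on $[0,T]$ is \emph{retrograde} if it has no collision, $x(0)<0<x(T)$, and $y>0$, $\dot x>0$ on $(0,T)$.
\end{fed}

Along such a chord $\ddot y\le-Wy$. So $y$ is concave and $\dot y(0)>0>\dot y(T)$. The next proposition is a parametric version of Birkhoff's existence theorem, and the function $\dot x-2y$ in its proof is his \cite{birkhoff}.

\begin{prop}\label{retro}
Retrograde chords form an admissible set of odd degree over $\PP$.
\end{prop}
\begin{proof}
Lemma~\ref{signs} gives $\ddot x(0)>0>\ddot x(T)$, so the set is open. Over a compact set of parameters $W$ has a positive lower bound, and Sturm comparison bounds $T$. By \eqref{times} every sequence of retrograde chords has a subsequence converging to a regularized trajectory.

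We first exclude collisions in the limit. Normalize $A$ to have unit length at collisions. If the initial points tend to a collision, then they are pericenters on the negative axis, so $A\to-e_1$ there. If the final points do, then $A\to e_1$ there. Both cannot happen at the same point, so the limit has positive duration.

Suppose that the limit starts with a collision. It leaves the origin in the direction $-A=e_1$. By \eqref{torque} we have $L_3/r^2\to0$, so the polar angle has derivative $L_3/r^2-1\to-1$. This forces $y<0$, a contradiction. The same argument applies at the other end. At an interior collision the Levi-Civita coordinate $\sqrt{x+iy}$ crosses zero with nonzero speed. The polar angle of the approximating chords would then change by nearly $2\pi$, which is impossible in the upper half-plane.

So the limit is collision-free, with $y\ge0$, $\dot x\ge0$ and $x(0)<0<x(T)$. Concavity gives $y>0$ on $(0,T)$. Suppose that $\dot x(t_0)=0$ for some $t_0\in(0,T)$, and write $y_0=y(t_0)$. The function $u=\dot x-2y$ satisfies
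$$\dot u=N,\qquad u(0)=u(T)=0,\qquad u(t_0)=-2y_0<0 .$$
We distinguish three cases.
\begin{enumerate}
\item If $x(t_0)\ge0$, then $u$ does not increase after $t_0$. This contradicts $u(T)=0$.
\item If $x(t_0)<0$ and $\dot y(t_0)\ge0$, then $y\le y_0$ on $[0,t_0]$, and therefore $2y_0\le\frac32\mu y_0^2t_0$. In particular $\mu>0$. Sturm comparison with $\ddot y\le-3\mu y$ gives $t_0\le\pi/(2\sqrt{3\mu})$. Hence $2\le1.4\sqrt\mu\,y_0$, which is false.
\item If $x(t_0)<0$ and $\dot y(t_0)<0$, then $L_3(t_0)>y_0^2$. By \eqref{torque}, $L_3$ does not decrease until $x=0$. At that moment $L_3\le y^2\le y_0^2$, again a contradiction.
\end{enumerate}
Thus the limit is retrograde, and the set is admissible.

We compute the degree for $\mu=0$ and $c$ so negative that $W>1$. Then $T<\pi$. As a complex number the Runge--Lenz vector satisfies $A(T)=e^{-iT}A(0)$, and it is real at both ends. So $A=0$, and the chord is one half of the unique retrograde circular orbit. Near both ends $A$ is a coordinate on the section $\{y=0\}$, and $\Lambda_\lambda$ is its real axis. Since $\sin T\ne0$, the chord is non-degenerate.
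\end{proof}

\section{The Omega limit set}
Let $X$ be a smooth vector field on a closed manifold $\Sigma$. Let $\zeta\colon\Sigma\to\mathbb C$ be a smooth function which has $0$ as a regular value and whose zero set $B$ is invariant. Then $X\zeta=u\zeta+v\bar\zeta$ with smooth functions $u,v$. Hence the flow lifts to the compact blow-up
$$\widehat\Sigma=\{(m,e^{i\vartheta}):\zeta(m)\in[0,\infty)\,e^{i\vartheta}\}.$$
For a periodic orbit $\gamma$ let $\Delta_k$ be the change of $\vartheta$ along a lift of its $k$-fold iterate, and set
$$\rot(\gamma,\zeta)=\lim_{k\to\infty}\frac{\Delta_k}{2\pi k}.$$
If $\gamma\not\subset B$, this is an integer. If $\gamma\subset B$, it is the rotation number of a circle homeomorphism. In both cases $|\Delta_k/2\pi-k\rot(\gamma,\zeta)|\le1$. It follows that $\rot$ is continuous in $(X,\zeta,\gamma)$.

We call $(X,\zeta)$ \emph{positive} if $\vartheta$ is unbounded above along every forward trajectory in $\widehat\Sigma$.

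\begin{lemma}\label{compare}
If $(X,\zeta)$ is positive, there is a constant $C$ such that
$$C^{-1}\tau\le\rot(\gamma,\zeta_1)\le C\tau$$
for all such pairs $(X_1,\zeta_1)$ near $(X,\zeta)$ and all $\tau$-periodic orbits $\gamma$ of $X_1$.
\end{lemma}
\begin{proof}
The derivative of $\vartheta$ is uniformly bounded, which gives the upper bound. By compactness there is a $\tau_*$ such that along every trajectory $\vartheta$ has grown by more than $1$ at some time in $(0,\tau_*]$. This persists for nearby pairs. Concatenating such segments gives the lower bound.
\end{proof}

\begin{lemma}\label{vertical}
On $\Sigma_\lambda$ the function $\zeta=A_3-2hz-i\,rp_3$ has $0$ as a regular value, its zero set is $\Pi_\lambda$, and $(X_\lambda,\zeta)$ is positive.
\end{lemma}
\begin{proof}
Away from collisions,
$$\zeta=(z/r-\sigma p_3)-i\,rp_3 .$$
So $\zeta$ arises from $z-ip_3$ by a real triangular matrix with positive diagonal. At a collision, \eqref{moser} gives $\zeta=V_3/2$, and at a planar collision $d\zeta=\frac12dV_3-2i\,dU_3$. This proves the first two claims. It also shows that suitable continuous arguments of $\zeta$ and of $z-ip_3$ differ by less than $\pi$.

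We have $\dot z=p_3$ and $\dot p_3=-(r^{-3}+\kappa D^{-3})z$. Along a non-planar collision-free trajectory the argument of $z-ip_3$ therefore grows at a rate bounded below by some $\epsilon>0$. So $\vartheta$ grows by at least $\epsilon T-2\pi$ during physical time $T$. Such trajectories are dense, so the same inequality holds on the whole blow-up. Positivity now follows from \eqref{times}.
\end{proof}

For the planar case we need the following known results.

\begin{thm}\label{known}
Let $\lambda\in\PP$.
\begin{enumerate}
\item Up to time change, the flow on $\Pi_\lambda$ is the Reeb flow of a contact form which depends continuously on $\lambda$ \textup{\cite{afkp}}.
\item Its lift to the double cover $S^3$ is dynamically convex, i.e., every periodic orbit has Conley--Zehnder index at least $3$. See \textup{\cite{affk}} for $\mu=0$ and \textup{\cite{convex1}} for $0<\mu<1$.
\item A simple periodic orbit of a dynamically convex Reeb flow on $S^3$ which is unknotted and has self-linking number $-1$ bounds a disk-like global surface of section \textup{\cite{hryniewicz}}.
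\end{enumerate}
\end{thm}

A retrograde chord $w$ doubles to a simple orbit winding once around the primary. Its preimage in $S^3$ is a simple periodic orbit $B_w$. Let $\mathcal R$ be the set of retrograde chords for which $B_w$ is unknotted with self-linking number $-1$. Knot type and self-linking number are locally constant, so $\mathcal R$ is open and closed among retrograde chords. It contains the circular chord of the rotating Kepler problem, see \cite{affk}. By Proposition~\ref{retro} and its proof, $\mathcal R$ is admissible of odd degree.

For $w\in\mathcal R$ choose $\zeta_w\colon S^3\to\mathbb C$ such that $\zeta_w^{-1}([0,\infty))$ is a global surface of section with boundary $B_w$, which the flow crosses in the direction of increasing $\vartheta$. The resulting pair is positive. Off $B_w$ this is the definition of a global surface of section. On $B_w$ the linearized flow has rotation number greater than $1$ in a global trivialization of the contact structure, because the index is at least $3$. As the self-linking number is $-1$, its rotation number relative to the disk is positive.

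Two equally oriented defining functions of $B_w$ have arguments whose difference is bounded. So $\rot(\,\cdot\,,\zeta_w)$ does not depend on the choice of $\zeta_w$, and locally we may compute it with functions depending continuously on $(\lambda,w)$.

\begin{proof}[Proof of Theorem\,A]
By \eqref{times} it suffices to compare the regularized periods $\tau_s$. All constants below depend only on $K$.

For a spatial family take $\zeta$ from Lemma~\ref{vertical}. The continuous function $s\mapsto\rot(\gamma_s,\zeta)$ is an integer for all but countably many $s$, so it is constant. Covering $K$ by finitely many neighborhoods as in Lemma~\ref{compare}, we obtain the estimate.

Now consider a planar family. Lift the second iterates of the $\gamma_s$ to a continuous family of periodic orbits $\Gamma_s$ in $S^3$. Fix $s_1<1$. Lemma~\ref{ls}, applied to $\mathcal R$ along the path $\lambda_s$, gives a connected set $\mathcal C$ of pairs $(s,w)$ which projects onto $[0,s_1]$. On $\mathcal C$ the function
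$$\phi(s,w)=\rot(\Gamma_s,\zeta_w)$$
is continuous. Since $\mathcal R$ is compact over $K$, Lemma~\ref{compare} gives
\begin{equation}\label{two}
C_1^{-1}\tau_s\le\phi(s,w)\le C_1\tau_s .
\end{equation}

Suppose that $\phi(s,w)$ is not an integer. Then $\gamma_s$ covers the periodic orbit of $w$, so $w$ is determined by $s$. If in addition $\gamma_s$ is simple, then $\phi(s,w)\le C_2$ by compactness of $\mathcal R$ over $K$. Therefore $\phi$ takes only countably many values above $C_2$. But $\phi(\mathcal C)$ is an interval. So either $\phi$ is constant, or $\phi\le C_2$. In the first case \eqref{two} compares $\tau_{s_1}$ with $\tau_0$. In the second case both periods are at most $C_1C_2$, and they are uniformly bounded away from zero. This proves the estimate.

By the theorem of Arzel\`a--Ascoli the family is now precompact. Its $\Omega$-limit set is the intersection of the closures of its tails. These are nested, nonempty, compact and connected, so their intersection is nonempty, compact and connected as well.
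\end{proof}

\section{Polar chords}\label{polar}
We return to the scaled spatial problem over $\PH$. Write
$$\xi=x+iy,\qquad a=A_1+iA_2,\qquad b=L_1+iL_2 .$$
We have $\dot L=-\omega e_3\times L+q\times F$ and $\dot A=-\omega e_3\times A+F\times L+p\times(q\times F)$. The horizontal parts of these equations are
\begin{equation}\label{ab}
\dot b=-i\omega b+i\kappa gz,\qquad \dot a=-i\omega a+\kappa f-\kappa g\sigma,
\end{equation}
where $f$ is the sum of $g(p_1\xi-iL_3)$ and the horizontal part of $-D^{-3}q\times L$. In particular,
\begin{equation}\label{f}
|f|\le D^{-3}r|L|+|g|\big(|p_1||\xi|+|L_3|\big).
\end{equation}
At the ends of a chord, $a$ and $b$ are real. The rotation of the frame turns them away from the real axis, and only the tidal force can turn them back. This is the source of our a priori bounds.

\begin{lemma}\label{turn}
Let $\theta=\omega T\in(0,\pi/2]$. Suppose that $\dot v=-i\omega v+f_1+f_2$ on $[0,T]$, where $f_2$, $v(0)$ and $v(T)$ are real. Then
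$$|v|\le\frac1{\sin\theta}\int_0^T|f_1|\,dt+\int_0^T|f_2|\,dt,\qquad |\Im v|\le\int_0^T|f_1+f_2|\,dt .$$
\end{lemma}
\begin{proof}
Put $J_0=\Im(e^{i\omega t}v)$ and $J_1=\Im(e^{i\omega(t-T)}v)$. Then $J_0(0)=J_1(T)=0$. Integrating $J_0$ from $0$ and $J_1$ from $T$, we get
$$|J_0|+|J_1|\le\int_0^T\big(|f_1|+\sin\theta\,|f_2|\big)dt,\qquad |J_0|+|J_1|\le\int_0^T|f_1+f_2|\,dt .$$
Both claims follow, because $|v|\sin\theta\le|J_0|+|J_1|$ and
$$\sin\theta\,\Im v=\sin(\theta-\omega t)J_0+\sin(\omega t)J_1. \qedhere$$
\end{proof}

\begin{fed}
A chord in $\Sigma_\lambda$ is \emph{polar} if along it $\sigma\le0$ and
\begin{equation}\label{box}
h<-0.95,\quad A_3<-0.9,\quad |a|<0.12,\quad |b|<0.2,\quad |L_2|<0.07 .
\end{equation}
The corresponding symmetric periodic orbit is a \emph{polar orbit}.
\end{fed}

\begin{prop}\label{apriori}
Let $\lambda\in\PH$. Suppose that a chord satisfies $\sigma\le0$ and the inequalities \eqref{box} with $\le$ in place of $<$. Then it is polar. Moreover,
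$$|A|\ge0.955,\qquad T\le1.2,\qquad r(0)\ge0.91,\qquad r(T)\le0.021,$$
and $\sigma$ vanishes only at the two ends, where $\sigma'\ne0$.
\end{prop}
\begin{proof}
We use Lemma~\ref{param} throughout.
\\ \\
\textbf{Step\,1:} \emph{The shape of the chord.}
We have $r\le1/0.95<1.053$. From $A\cdot L=0$ we get $|L_3|\le|a||b|/0.9\le0.027$. So $|L|^2\le0.041$ and $|L|\le0.203$. The inequality $D^{-1}\ge1-(D^2-1)/2$ says that $R\ge-r^2/2$. Hence $h\ge-1.071$, and \eqref{kepler} gives
$$|A|\ge0.955,\qquad A_3^2\ge0.912-0.12^2>0.9^2 .$$
Since $(A\times L)_1=A_2L_3-A_3L_2$, we have
$$\frac{|(A\times L)_1|}{|A|^2}\le\frac{0.12\cdot0.027}{0.912}+\frac{0.07}{0.955}\le0.077 .$$
Now we use \eqref{position}, and then the Cauchy--Schwarz inequality together with $0.95r^2+\sigma^2/2\le r$. This gives
\begin{equation}\label{x}
|x|\le0.126\,r+0.077|\sigma|\le0.17\sqrt r,\qquad
|\xi|\le\frac{r|a|+|\sigma||L|}{0.955}\le0.33\sqrt r .
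\end{equation}
Because $D\ge1-\ell x$, we get $R\le x^2/(1-\ell x)\le0.035$. Therefore
$$h\le-1+0.55\cdot0.027+0.0035<-0.98 .$$
So the first two inequalities of \eqref{box} are strict. From $\sigma^2\le2r-1.96r^2$, \eqref{position} and $|1+2hr|\le1$ we also obtain
\begin{equation}\label{point}
r\le1.021,\qquad|\sigma|\le0.715,\qquad r|\sigma|\le0.474,\qquad r|p_1|\le0.172 .
\end{equation}
\\
\textbf{Step\,2:} \emph{The tidal force.}
Put $v=1-D^2=\ell(2x-\ell r^2)$. By \eqref{x},
$$-0.7\le v\le0.278\sqrt{\ell r}-(\ell r)^2\le0.086,\qquad\text{so that}\qquad 0.45\le D^{-3}\le1.15 .$$
If $v\le0$, then $0\le1-D^{-3}\le-\frac32v$. If $v\ge0$, then $0\le D^{-3}-1\le\frac32v+\frac94v^2$ and $v\le2\ell x$. Consequently
\begin{equation}\label{gplus}
g\le3x-\tfrac32\ell r^2+9\ell x^2\qquad\text{whenever }g>0 .
\end{equation}
As $9x^2\le0.261r\le3r^2+0.006$, we have in all cases
\begin{equation}\label{g}
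|g|\le3|x|+\ell\big(\tfrac32r^2+0.006\big)\le1.6 .
\end{equation}
Thus $|gx|\le0.091r+0.172r^2$. Since $q\cdot F=\kappa(gx-r^2D^{-3})$, it follows that
\begin{equation}\label{qF}
-0.15\le q\cdot F\le0.0091\,r\le0.01 .
\end{equation}
\\
\textbf{Step\,3:} \emph{The duration.}
At a zero of $\sigma$ we have $|1+2hr|=|A|\ge0.955$ by \eqref{kepler}. By \eqref{qF}, the derivative $\sigma'=1+2hr+r\,q\cdot F$ is then nonzero and has the sign of $1+2hr$. As $\sigma\le0$, there is no zero in the interior, and
$$r_0:=r(0)=\frac{1+|A|}{2|h|}\ge0.91,\qquad r(T)=\frac{|L|^2}{1+|A|}\le0.021 .$$
By \eqref{radial} we have $\ddot r\le-r^{-2}+0.041r^{-3}+0.01$. We multiply by $\dot r\le0$ and integrate. For $r\ge0.022$ this gives
$$\sigma^2\ge\frac{r_0-r}{r_0}\Big(2r-0.041\Big(1+\frac r{r_0}\Big)-0.02\,r^2r_0\Big)\ge1.89\,(r_0-r)(r-0.022).$$
Since $dt=r\,dr/\sigma$, the time spent in this range is at most
$$\frac{\pi(r_0+0.022)}{2\sqrt{1.89}}\le1.192 .$$
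For $r\le0.022$ we have $\dot\sigma\ge43$ and $|\sigma|\le0.21$, so the remaining time is at most $0.005$. Hence $T\le1.2$. For $\theta=\omega T\le0.66$ we have $\theta/\sin\theta\le1.08$, and therefore
\begin{equation}\label{coef}
\kappa T\le0.12,\qquad\kappa\ell T\le0.03,\qquad\frac{\kappa T}{\sin\theta}\le0.341,\qquad\frac{\kappa\ell T}{\sin\theta}\le0.083 .
\end{equation}
\\
\textbf{Step\,4:} \emph{Averages.}
Let $\av{\cdot}$ denote the mean over $[0,T]$ in physical time. For $k\ge1$, \eqref{kepler}, \eqref{radial} and \eqref{qF} give
$$\frac d{dt}(r^k\sigma)=kr^{k-2}\sigma^2+r^k\dot\sigma\le(2k+1)r^{k-1}-\big(0.98(2k+2)-0.01\big)r^k .$$
The left-hand side has mean zero. Taking $k=1,2,3$ and then applying the Cauchy--Schwarz inequality, we get
$$\av r\le0.768,\qquad\av{r^2}\le0.655,\qquad\av{r^3}\le0.586,\qquad\av{r^{3/2}}\le0.71 .$$
With \eqref{x}, \eqref{point} and \eqref{g} this yields
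\begin{align*}
\av{|g|}&\le3(0.126\cdot0.768+0.077\cdot0.715)+0.99\,\ell\le0.456+0.99\,\ell,\\
\av{r|g|}&\le3(0.126\cdot0.655+0.077\cdot0.474)+0.884\,\ell\le0.358+0.884\,\ell,\\
\av{|g||\xi|/r}&\le3\cdot0.17\cdot0.33+0.358\,\ell\le0.169+0.358\,\ell .
\end{align*}
Inserting these bounds into \eqref{f}, we find
$$\av{|f|}\le1.15\cdot0.203\av r+0.172\av{|g||\xi|/r}+0.027\av{|g|}\le0.221+0.089\,\ell .$$
Finally, $r$ is monotone and $|\sigma|\,dt=r\,|dr|$, so that
$$\int_0^T|g\sigma|\,dt\le\int_0^{1.021}\Big(0.51\sqrt r+\ell\big(\tfrac32r^2+0.006\big)\Big)r\,dr\le0.215+0.411\,\ell .$$
\\
\textbf{Step\,5:} \emph{Conclusion.}
We apply Lemma~\ref{turn} to the two equations \eqref{ab}, taking $f_2=-\kappa g\sigma$ in the second one. By \eqref{coef},
\begin{align*}
|b|&\le0.341\cdot0.358+0.083\cdot0.884<0.196,\\
|L_2|&\le0.12\cdot0.358+0.03\cdot0.884<0.0695,\\
|a|&\le0.341\cdot0.221+0.083\cdot0.089+0.1\cdot0.215+0.025\cdot0.411<0.115 .
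\end{align*}
So the last three inequalities of \eqref{box} are strict as well.
\end{proof}

\begin{lemma}\label{ends}
If $\kappa=0$ or $\ell=0$, the fall along the positive $z$-axis is the only possible polar chord. If $\kappa=0$, it is a non-degenerate polar chord.
\end{lemma}
\begin{proof}
If $\kappa=0$, then Lemma~\ref{turn} gives $a=b=0$. If $\ell=0$, let $\delta\in[0,1]$ be minimal such that $|a|\le0.12\delta$, $|b|\le0.2\delta$ and $|L_2|\le0.07\delta$ along the chord. Then the above bounds for $|L|$ and for $|g|=3|x|$ gain a factor $\delta$. Every term used in Step\,5 contains one of these two quantities. So $|a|\le0.115\delta$, $|b|\le0.196\delta$ and $|L_2|\le0.0695\delta$, which forces $\delta=0$. In both cases $L=0$ and $A=-e_3$, so the chord is the vertical fall.

For $\kappa=0$ the vertical fall has $h=-1$ and is polar. Near both of its ends, $(a,b,\sigma)$ are coordinates on $\Sigma_\lambda$, in which $\Lambda_\lambda=\{\sigma=\Im a=\Im b=0\}$. By \eqref{ab}, the linearized transition map between the two sections $\{\sigma=0\}$ multiplies $(a,b)$ by $e^{-i\theta}$. Since $\sin\theta\ne0$, the chord is non-degenerate.
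\end{proof}

\begin{prop}\label{nocoll}
If $\kappa>0$ and $\ell>0$, polar chords have no collision.
\end{prop}
\begin{proof}
Since $r$ is decreasing, a collision could only occur at time $T$. Suppose that it does. Then $b(T)=0$. As $b(0)$ is real, \eqref{ab} gives
\begin{equation}\label{balance}
\int_0^Tgz\cos(\omega t)\,dt=0,\qquad |b(t)|\le\kappa\int_t^Tr|g|\,dt .
\end{equation}
We show that the chord is so close to the vertical axis that the first integral is negative.

From $A\cdot L=0$ we have $|L_3|\le0.134|b|$ and $|L|\le1.01|b|$. By \eqref{balance}, \eqref{g} and \eqref{coef} we have $|b|\le0.2r$. So $|L|^2\le0.041r^2$, and \eqref{radial} gives $\ddot r<0$. Thus $|\dot r|$ is increasing. Put
$$m=\sup_{[0,T)}|\xi|/r,\qquad G=\kappa(1.07m+0.42\,\ell).$$
Using $|x|\le mr$ in \eqref{g}, we get as in Step\,4
$$\kappa\int_0^T|g\sigma|\,dt\le G,\qquad |b|\le1.2\,\kappa\,(3\cdot0.655\,m+0.884\,\ell)\le2.6\,G .$$
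The monotonicity of $|\dot r|$ and \eqref{balance} also give $|\dot r||b|\le G$. Next, \eqref{f} gives
$$\av{|f|}\le0.893\max|b|+(0.456+0.99\,\ell)\big(0.172\,m+0.134\max|b|\big).$$
By Lemma~\ref{turn} and \eqref{coef} we conclude that
$$|a|\le0.34\max|b|+0.041m+G\le1.89\,G+0.041m .$$
Therefore \eqref{x} yields $0.955m\le2.9\,G+0.041m$. Since $\kappa\le0.1$, we obtain
$$m\le0.21\,\ell\le0.14 .$$
We have $z(0)>0$ by \eqref{position}. Hence $0.99r\le z\le r$ along the chord. Moreover $\cos(\omega t)\ge0.78$ and
$$(D^2-1)/\ell=\ell r^2-2x\ge\ell r(r-0.42).$$

So $g\le0$ for $r\ge0.42$. Since $D^2\le1.7$, concavity gives $1-D^{-3}\ge0.78(D^2-1)$ in this range. For $r\ge0.8$ we thus have $gz\cos(\omega t)\le-0.14\,\ell$. There $|\dot r|\le0.735$, and $r_0\ge0.91$, so the chord spends at least time $0.14$ in $\{r\ge0.8\}$. This part contributes at most $-0.019\,\ell$ to the first integral in \eqref{balance}.

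For $r\le0.42$ the positive part of $g$ is at most $\ell\max_r(0.63r-1.32r^2)\le0.08\,\ell$, by \eqref{gplus}. There $|\dot r|\ge1.6$ by \eqref{kepler}, so the time spent is at most $0.27$. This part contributes at most $0.08\cdot0.42\cdot0.27\,\ell<0.01\,\ell$. Hence the integral is negative, which contradicts \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem\,B]
The inequalities \eqref{box} are open, and along a polar chord $\sigma$ has simple zeros at the ends and no other zeros. So polar chords form an open set. Over a compact set of parameters their regularized durations are bounded above and away from zero, by Proposition~\ref{apriori} and \eqref{times}. Every sequence of polar chords therefore has a subsequence converging to a chord. The limit satisfies the weak inequalities, so it is polar by Proposition~\ref{apriori}.

Thus polar chords form an admissible set over $\PH$. By Lemma~\ref{ends} its degree at $\kappa=0$ is odd, and Lemma~\ref{ls} provides the continuum. The remaining assertions are Lemma~\ref{ends} and Proposition~\ref{nocoll}.
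\end{proof}

\end{document}
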